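\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}

\begin{document}

\title[Modulus of continuity of Monge-Amp\`ere flows]
{The optimal modulus of continuity of complex Monge-Amp\`ere flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the flow $(\om+dd^c\f)^n=e^{\partial_t\f}f\,\om^n$ on a compact
K\"ahler manifold, controlling the density $f(t,x)$ only through the norms of
$f$ in $L^p$, $p>1$, and of $1/f$ in $L^s$, $s>0$. The H\"older estimate in
space, known for the elliptic equation and for densities independent of time,
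turns out to be false. We prove that solutions are H\"older continuous in time
with exponent $(1-1/p)/(1+1/s)$, and have modulus of continuity
$|\log d|^{-\gamma}$ in space, where $\gamma=(1-1/p)/(1/p+1/s)$. Both exponents
are optimal on every manifold. When $|\log f|\leq\Lambda$ the H\"older estimate
holds, and its best exponent has order $1/\Lambda$ for large $\Lambda$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(X,\om)$ be a compact K\"ahler manifold of dimension $n\geq1$, with distance
$d$ and normalized volume form $dV=\om^n/\int_X\om^n$. Given $0<T\leq1$ and a
positive function $f$ on $[0,T]\times X$, we study the complex Monge-Amp\`ere flow
$$
CMAF(f):\qquad \om_\f^n=e^{\dot\f}\,f\,\om^n,\qquad \om_\f:=\om+dd^c\f>0 .
$$
Here $dd^c=i\partial\overline\partial$ acts on $X$, $\dot\f=\partial\f/\partial t$,
and we write $\f_t=\f(t,\cdot)$. Norms on time-space are taken with respect to
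$dt\,dV$. This is the scalar form of the twisted K\"ahler-Ricci flow in a fixed
K\"ahler class.

For the elliptic equation $\om_u^n=f\om^n$, a bound on $f$ in $L^p$, $p>1$,
controls the oscillation of $u$ [K 1] and a H\"older seminorm of $u$. The latter
fact is due to Guedj, Ko\l odziej and Zeriahi [GKZ] for domains and to
Ko\l odziej [K 2] for compact manifolds. The exponent was improved in [DDGHKZ];
see [P 1], [P 2] for recent work on its optimal value.

The flow with an $L^p$ density has been studied by Song and Tian [ST], Guedj and
Zeriahi [GZ], and Guedj, Lu and Zeriahi [GLZ]. Kang [Ka] has recently obtained
H\"older continuity of the slices $\f_t$ for a large class of measures. In these
works the rough part of the density does not depend on time. One can then bound
$\dot\f$ for $t>0$ and apply the elliptic theory to each slice. Densities which
are rough in both variables were treated by Chen and Cheng [CC] for a different
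equation, $(-\dot\f)\,\om_\f^n=f\om^n$, and there the H\"older estimate persists.

Does it persist for $CMAF(f)$? As far as we know, no modulus of continuity was
available for this flow without some regularity of $f$ in time. We answer the
question negatively and determine what replaces the H\"older estimate. Fix
$1<p\leq\infty$ and $0<s\leq\infty$, not both infinite, and set
$$
\beta:=\frac{1-1/p}{1+1/s}\in\,]0,1[,\qquad
\gamma:=\frac{\beta}{1-\beta}=\frac{1-1/p}{1/p+1/s}.
$$

\begin{thmA}
Let $\f$ be a smooth solution to $CMAF(f)$ on $[0,T]\times X$ with
$$
\|\f_0\|_{L^\infty}+\|f\|_{L^p}+\|1/f\|_{L^s}\leq B .
$$
Fix $t_*>0$. Then for all $t,t'\in[t_*,T]$ and $x,x'\in X$ with $d(x,x')\leq1/2$,
$$
|\f(t,x)-\f(t',x')|\leq C\left(|t-t'|^{\beta}+|\log d(x,x')|^{-\gamma}\right),
$$
where $C$ depends only on $X,\om,p,s,B,t_*$.
\end{thmA}

The exponents do not depend on the dimension. Neither can be improved, even for
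zero initial data.

\begin{thmB}
Let $\beta'>\beta$ and $\gamma'>\gamma$. On every $(X,\om)$ there is a continuous
function $\f$ on $[0,1]\times X$, with $\f_0=0$, which is a smooth solution to
$CMAF(f)$ on $[0,1[\,\times X$ and has the following properties:
\begin{enumerate}
\item $\sup_t f(t,\cdot)\in L^p(X)$ and $\sup_t 1/f(t,\cdot)\in L^s(X)$;
\item on $[1/2,1[\,\times X$, the function $\f$ is not $\beta'$-H\"older in time,
and does not admit $C|\log d|^{-\gamma'}$ as a modulus of continuity in space,
for any $C$;
\item $\f_1$ is not H\"older continuous of any order.
\end{enumerate}
\end{thmB}

Some control of $1/f$ is necessary: a bound on $f$ in $L^\infty$ alone gives no
modulus of continuity at all (Example 4.3). The remaining case $p=s=\infty$ is
thus the only one with a H\"older estimate in space. In contrast with the
elliptic equation, the exponent then has to depend on the size of $\log f$.

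\begin{thmC}
Let $\f$ be a smooth solution to $CMAF(f)$ on $[0,T]\times X$ with
$\|\f_0\|_{L^\infty}\leq B$ and $|\log f|\leq\Lambda$. Then on $[t_*,T]\times X$,
$$
|\f(t,x)-\f(t',x')|\leq
C\left(|t-t'|\log\frac{2}{|t-t'|}+d(x,x')^{c_n/(1+\Lambda)}\right),
$$
where $c_n>0$ depends only on $n$, and $C$ on $X,\om,B,\Lambda,t_*$. There is
$C'=C'(X,\om)$ such that, for all large $\Lambda$, this fails with the exponent
$C'/\Lambda$ in place of $c_n/(1+\Lambda)$.
\end{thmC}

Theorems A and C are a priori estimates. They pass to limits of smooth solutions,
but we do not develop a theory of weak solutions here.

The main step is the estimate in time. We mix a small multiple of a speeded-up
copy of $\f$ with one fixed later slice, and compare the result with $\f$. The
error involves a product of $f$ and of a negative power of $f$, taken at two
different times. The exponent $\beta$ is the threshold at which this error stops
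being better than integrable.

\section{The comparison estimate}

The following result replaces the maximum principle throughout the paper. We keep
track of the dependence on $r$, since $r$ will tend to $1$ in Section 2.

\begin{thm}
Let $Q=[t_0,t_0+h]\times X$ with $0<h\leq1$. Fix $\sigma\geq1$, $1<r\leq\infty$,
$1/r+1/q=1$, and a continuous function $G\geq0$ on $Q$. Let $\f,v$ be smooth on
$Q$, with $v_{t_0}\leq\f_{t_0}$ and $(1-h)\om+dd^cv\geq0$. Assume that
$$
\om_\f^n\leq e^{\sigma(\dot\f-\dot v)}\,G\,\om^n
$$
at every point where $v>\f$ and $\om_\f\geq(1-h)\om+dd^cv$. Then
$$
\sup_Q(v-\f)\leq h\left[(n+1)\log\frac1h+\log(1+\|G\|_{L^r(Q)})+C_0\,q\right],
$$
where $C_0$ depends only on $(X,\om)$.
\end{thm}

We use two classical facts. First, for every smooth $g>0$ on a compact time
interval times $X$, the flow $CMAF(g)$ with initial value $0$ has a smooth
solution on the whole interval (see [Ca], and [To] for time-dependent data).
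Second, there are $\alpha>0$ and $C_X\geq1$ such that
$\int_Xe^{-\alpha u}dV\leq C_X$ for all $\om$-plurisubharmonic ($\om$-psh)
functions $u$ with $\sup_Xu\geq-2$ (see [Ti]).

Theorem 1.1 rests on the next lemma. Its proof uses an auxiliary equation, in the
manner of Guo, Phong and Tong [GPT] and of [CC].

\begin{lem}
Let $g\geq1$ be smooth on $[0,T]\times X$, $T\leq1$, with $\|g\|_{L^r}\leq2$. The
solution $\psi$ to $CMAF(g)$ with $\psi_0=0$ satisfies $-C_0q\leq\psi\leq0$.
\end{lem}

\begin{proof}
Set $\mu=g\,dt\,dV$. We begin with a remark on solutions of
\begin{equation}\label{aux}
\om_\rho^n=e^{\lambda\dot\rho}(1+k)\,\om^n,\qquad \rho_0=0,
\end{equation}
where $\lambda>0$, $k\geq0$ and $\|k\|_{L^1}\leq2\lambda$. The maximum principle
gives $\rho\leq0$. The energy
$$
E(u)=\frac{1}{(n+1)\int_X\om^n}\sum_{j=0}^n\int_Xu\,\om_u^j\wedge\om^{n-j}
$$
satisfies $E(u)\leq\sup_Xu$. Put $m=\om_\rho^n/\om^n$. By Jensen's inequality for
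the probability measure $m\,dV$,
$$
\lambda\frac{d}{dt}E(\rho_t)=\int_Xm\log\frac{m}{1+k}\,dV
\geq-\log\int_X(1+k)\,dV\geq-\int_Xk\,dV .
$$
Hence $\sup_X\rho_t\geq-2$ for all $t$, and H\"older's inequality yields
\begin{equation}\label{tail}
\mu(\rho<-\tau)\leq2C_X\,e^{-\alpha\tau/q}\qquad(\tau\geq0).
\end{equation}
This applies to $\psi$ itself, with $\lambda=1$. Thus $\psi\leq0$, and
$\mu(\psi<-a_0)\leq1$ for some $0\leq a_0\leq Cq$.

Suppose that $\mu(\psi<-a)\leq\lambda^{n+1}$, where $0<\lambda\leq1$. Choose a
smooth function $0\leq\chi\leq1$, equal to $1$ on $\{\psi\leq-a-\lambda\}$ and to
$0$ on $\{\psi\geq-a\}$. Solve (\ref{aux}) with $k=2\lambda^{-n}\chi g$, noting
that $\|k\|_{L^1}\leq2\lambda$. We claim that
$$
\psi\geq\lambda\rho-a-\lambda .
$$
Otherwise $\psi-\lambda\rho+a+\lambda$ has a negative minimum, attained at a
positive time. At that point $\chi=1$, $\dot\psi\leq\lambda\dot\rho$ and
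$\om_\psi\geq\lambda\om_\rho$. This gives
$e^{\dot\psi}g\geq2e^{\lambda\dot\rho}g$, which is absurd.

By the claim and (\ref{tail}),
$\mu(\psi<-a-\lambda-\lambda\tau)\leq2C_Xe^{-\alpha\tau/q}$. We apply this
successively with $\lambda=2^{-j}$ and $\tau=Cq(j+1)$, $j\geq0$, where
$C=C(X,\om)$ is large. We obtain
$$
\mu(\psi<-a_j)\leq2^{-j(n+1)},\qquad a_{j+1}:=a_j+2^{-j}\big(1+Cq(j+1)\big).
$$
The $a_j$ are bounded by $C_0q$. So the open set $\{\psi<-C_0q\}$ has zero
$\mu$-measure, and is empty.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Take a smooth $\tilde G$ with $G\leq\tilde G\leq G+1$, and put
$A=(1+\|G\|_{L^r})/h$ and $N=\log(Ah^{-n})\geq0$. The function
$$
g(\tau,x)=1+A^{-1}\tilde G(t_0+\sigma h\tau,x),\qquad 0\leq\tau\leq1/\sigma,
$$
satisfies the assumptions of Lemma 1.2. Let $\psi$ be the corresponding solution,
and set
$$
b(t,x)=h\,\psi\Big(\frac{t-t_0}{\sigma h},x\Big)-N(t-t_0).
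$$
Then $-h(C_0q+N)\leq b\leq0$. Since $\sigma\dot b\leq\partial_\tau\psi-N$, we have
$$
(h\om+dd^cb)^n=h^ne^{\partial_\tau\psi}g\,\om^n>e^{\sigma\dot b}G\,\om^n .
$$
Suppose that $v+b-\f$ has a positive maximum. It is attained at a time $t>t_0$.
At that point $v>\f$, $\dot\f-\dot v\leq\dot b$, and
$$
\om_\f\geq\big[(1-h)\om+dd^cv\big]+\big[h\om+dd^cb\big],
$$
where both brackets are nonnegative. Hence
$\om_\f^n>e^{\sigma(\dot\f-\dot v)}G\,\om^n$, contrary to the hypothesis.
Therefore $v-\f\leq-b$ on $Q$.
\end{proof}

\section{Estimates in time}

In this section and the next, $\f$ is as in Theorem A or Theorem C. In the second
case $p=s=\infty$. Constants $C$ depend only on the data listed in these theorems.
The uniform bound and the bound on the decrease of $\f$ are easy.

\begin{lem}
There is a constant $M$ such that $|\f|\leq M$. Moreover
$\f_{t+h}\geq\f_t-Ch\log(2/h)$ whenever $0\leq t<t+h\leq T$.
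\end{lem}

\begin{proof}
Jensen's inequality gives $\int_X\dot\f\,dV\leq\int_X\log(1/f)\,dV$. So the bound
on $1/f$ controls $\int_X\f_t\,dV$ from above. Since $\sup_Xu-\int_Xu\,dV$ is
uniformly bounded on $\om$-psh functions, $\f$ is bounded above. The lower bound
is Theorem 1.1 on $[0,T]\times X$, with $v=-B$, $G=f$, $r=p$ and $\sigma=1$. The
last assertion is the same theorem on $[t,t+h]\times X$, with $v=(1-h)\f_t-hM$.
\end{proof}

The increase of $\f$ is what determines the exponents. Fix $t_1\in[t_*,T]$ and set
$$
H(h):=\sup_X\,(\f_{t_1}-\f_{t_1-h})_+,\qquad 0<h\leq t_* .
$$

\begin{pro}
Under the assumptions of Theorem A, $H(h)\leq Ch^\beta$.
\end{pro}

\begin{proof}
For $0<h\leq h_*$ we put
$$
\theta=h^{(1-\beta)/2},\qquad \nu=\beta-\theta,\qquad h'=\theta h/\nu .
$$
Here $h_*\leq t_*$ is fixed so small that $\theta\leq\beta/4$. Then
$\theta h\leq h'\leq h/2$ and $\theta+h'<1$. We first prove that
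\begin{equation}\label{step}
H(h-h')\leq(1-\theta)H(h)+Ch .
\end{equation}

Let $t_0=t_1-h$ and $Q=[t_0,t_0+h']\times X$. The map
$t\mapsto\hat t=t_0+\nu(t-t_0)/\theta$ sends $[t_0,t_0+h']$ onto $[t_0,t_1]$.
Consider
$$
v_t=\theta\,\f_{\hat t}+(1-\theta-h')\big(\f_{t_1}-H(h)\big)-h'M .
$$
We have $v_{t_0}\leq(1-h')\f_{t_0}-h'M\leq\f_{t_0}$ and
$(1-h')\om+dd^cv_t\geq\theta\,\om_{\f_{\hat t}}$.

Write $m=\om_\f^n/\om^n$, and let $\hat m,\hat f$ be the values of $m,f$ at
$(\hat t,x)$. At a point where $\om_\f\geq(1-h')\om+dd^cv$ we have
$\hat m\leq\theta^{-n}m$, hence
$$
\dot\f-\dot v=\log\frac mf-\nu\log\frac{\hat m}{\hat f}
\geq(1-\nu)\log m-\log\big(\theta^{-n}f\hat f^{-\nu}\big).
$$
The hypothesis of Theorem 1.1 therefore holds on $Q$ with
$$
\sigma=\frac1{1-\nu},\qquad G=\big(\theta^{-n}f\hat f^{-\nu}\big)^{\sigma}.
$$
Define $r$ by $1/r=\sigma(1/p+\nu/s)$. The definition of $\beta$ gives
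$$
\frac1q=1-\frac1r=\sigma\Big(1-\frac1p-\nu\Big(1+\frac1s\Big)\Big)
=\sigma\theta\Big(1+\frac1s\Big)\geq\theta .
$$
As $d\hat t/dt\geq1$, we have $\|1/\hat f\|_{L^s(Q)}\leq B$. By H\"older's
inequality, $\|G\|_{L^r(Q)}\leq(\theta^{-n}B^{1+\nu})^\sigma$, where
$\sigma\leq1/(1-\beta)$. Theorem 1.1 now yields
$$
\sup_Q(v-\f)\leq Ch'\Big(\log\frac1h+\frac1\theta\Big)\leq Ch .
$$
At time $t_0+h'=t_1-(h-h')$ we have $v\geq\f_{t_1}-(1-\theta)H(h)-2h'M$. This
proves (\ref{step}).

Set $R(h)=1+h^{-\beta}H(h)$. Since $h^{1-\beta}=\theta^2$ and
$(1-\theta)(1-\theta/\nu)^{-\beta}\leq1+C\theta^2$, inequality (\ref{step}) implies
$$
R(h-h')\leq(1+C\theta^2)R(h).
$$
The map $\Phi(h)=h-h'$ is continuous and satisfies $h/2\leq\Phi(h)<h$. By the
intermediate value theorem, every $h\leq h_*/2$ has a preimage in $]h,2h]$.
Successive preimages eventually exceed $h_*/2$, because $\Phi$ has no positive
fixed point. So every $h\leq h_*$ is the last term of a finite sequence
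$h_{j+1}=\Phi(h_j)$ starting from some $h_0\in\,]h_*/2,h_*]$. Along this sequence,
$$
\sum_j\theta_j^2\leq\sum_j\theta_j\frac{h_j-h_{j+1}}{h_j}
\leq\int_0^1\xi^{(1-\beta)/2}\,\frac{d\xi}{\xi}=\frac2{1-\beta}.
$$
Thus $R(h)\leq CR(h_0)$. Finally $R$ is bounded on $[h_*/2,t_*]$, as $H\leq2M$.
\end{proof}

For bounded $\log f$ the usual maximum principle is enough. Rescalings of time
of this kind are used in [GLZ] to bound $\dot\f$.

\begin{pro}
Under the assumptions of Theorem C,
$$
H(h)\leq h\big(C+L\log(1/h)\big),\qquad L:=3\Lambda+n .
$$
\end{pro}

\begin{proof}
Let $t_0=t_1-h$, $\hat t=t_0+2(t-t_0)$ and $N=2\Lambda+n\log2$. On
$[t_0,t_0+h/2]\times X$ set
$$
v_t=\tfrac12\f_{\hat t}+\tfrac12\big(\f_{t_1}-H(h)\big)-N(t-t_0).
$$
Then $v_{t_0}\leq\f_{t_0}$ and
$\om_v^n\geq2^{-n}\om_{\f_{\hat t}}^n\geq e^{\dot v}f\om^n$. So $v\leq\f$. At time
$t_0+h/2$ this reads $H(h/2)\leq H(h)/2+Nh/2$. In other words, $H(h)/h$ grows by
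at most $N\leq L\log2$ when $h$ is halved. We conclude by iterating from the
interval $]t_*/2,t_*]$.
\end{proof}

Lemma 2.1 and Propositions 2.2 and 2.3 prove the estimates in time of Theorems A
and C.

\section{Estimates in space}

We keep $t_1\in[t_*,T]$ fixed and write $u=\f_{t_1}$. As in the elliptic argument
of [GKZ] and [DDGHKZ], we show that an $\om$-psh function which exceeds $u$ by
little in $L^1$ does so uniformly, and we apply this to a regularization of $u$.
The lack of an upper bound for $\dot\f$ is measured by
$$
D(K):=\sup_{0<h\leq t_*}\big(H(h)-Kh\big)_+ .
$$
Propositions 2.2 and 2.3 give, respectively,
\begin{equation}\label{DK}
D(K)\leq CK^{-\gamma},\qquad D(K)\leq Ce^{-K/L}.
\end{equation}

\begin{pro}
Let $\eta>0$ be small and set $K=\frac14(1-\frac1p)\log\frac1\eta$. If $v$ is
$\om$-psh, $|v|\leq M+2$ and $\|(v-u)_+\|_{L^1(X)}<\eta$, then
$$
\sup_X(v-u)\leq2D(K)+Ce^{-K/(2n+5)} .
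$$
\end{pro}

\begin{proof}
Every $\om$-psh function is a decreasing limit of smooth ones [BK]. We may
therefore assume that $v$ is smooth, with $|v|\leq M':=M+3$. Let $S=\sup_X(v-u)$
and $D=D(K)$. We may assume $S>2D$. Put $h=S/K$, which is at most $t_*$ when $\eta$
is small. On $Q=[t_1-h,t_1]\times X$ consider
$$
w_t=(1-h)v-2K(t_1-t)-D-(M'+1)h .
$$
Since $\f_t\geq u-D-K(t_1-t)$, we have
$$
w_t-\f_t\leq v-u-K(t_1-t)-h .
$$
Thus $w\leq\f$ at time $t_1-h$, and $v-u>h$ wherever $w>\f$. As $\dot w=2K$,
Theorem 1.1 applies to $w$ with $\sigma=1$ and
$$
G=e^{2K}f\,\min\big(1,(v-u)_+/h\big).
$$
Let $a=\frac12(1-\frac1p)$ and $\frac1r=\frac1p+a$. H\"older's inequality and the
choice of $K$ give
$$
\|G\|_{L^r(Q)}\leq e^{2K}\|f\|_{L^p}(\eta/h)^a\leq C/h .
$$
At time $t_1$, the conclusion of Theorem 1.1 becomes
$$
S\leq D+h\big[(n+2)\log(1/h)+C\big].
$$
Since $S-D>S/2=Kh/2$, this forces $h\leq Ce^{-K/(2n+4)}$. Hence
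$S=Kh\leq Ce^{-K/(2n+5)}$.
\end{proof}

By (\ref{DK}), the bound in Proposition 3.1 is at most $\Omega(\eta)$, where
$$
\Omega(\eta)=C|\log\eta|^{-\gamma}\ \text{ for Theorem A},\qquad
\Omega(\eta)=C\eta^{4c_n/(1+\Lambda)}\ \text{ for Theorem C}.
$$
Here $c_n>0$ depends only on $n$, and we can arrange that $\Omega(\eta)\geq\eta$.

Let $\rho_\tau u$ be Demailly's regularization of $u$, that is, its average at
scale $\tau$ against a smooth radial kernel by means of the exponential map [De].
It is bounded by $M$ and has Lipschitz constant at most $C/\tau$. Moreover
$\|\rho_\tau u-u\|_{L^1}\leq C\tau$, because gradients of $\om$-psh functions are
bounded in $L^1$. We need the following property of its Kiselman transform (see
[De], [DDGHKZ], and [KN, Lemma 4.1] for this form).

\begin{lem}
There are $A,\delta_0>0$, depending only on $X,\om,M$, with the following
properties. The function $\tau\mapsto\rho_\tau u+A\tau^2$ is increasing on
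$]0,\delta_0]$ and tends to $u$ as $\tau\to0$. For $c>0$ and
$0<\delta\leq\delta_0$, the function
$$
U=\inf_{0<\tau\leq\delta}
\Big[\rho_\tau u+A\tau^2+A\tau-c\log\frac\tau\delta\Big]
$$
satisfies $\om+dd^cU\geq-A(c+2\delta)\,\om$.
\end{lem}

\begin{proof}[Proof of the estimates in space]
Let $\delta$ be small. Take $\eta=\sqrt\delta$, $c=\Omega(\eta)\geq\delta$ and
$\e=A(c+2\delta)$. We have $u\leq U\leq\rho_\delta u+2A\delta$. The function
$$
v=\frac{U-2A\delta}{1+\e}-\e(M+1)
$$
is $\om$-psh, satisfies $|v|\leq M+2$, and $U-Cc\leq v\leq\rho_\delta u$. In
particular $\|(v-u)_+\|_{L^1}\leq C\delta<\eta$. Proposition 3.1 gives
$v-u\leq c$, hence $U\leq u+C_1c$.

Let $\kappa=e^{-C_1-1}$. For $\tau<\kappa\delta$, the bracket defining $U$ is at
least $u+(C_1+1)c$. The infimum can therefore be restricted to
$\tau\geq\kappa\delta$, and monotonicity gives $U\geq\rho_{\kappa\delta}u$. Thus
$$
-A\delta^2\leq\rho_{\kappa\delta}u-u\leq C_1c .
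$$
Using the Lipschitz bound for $\rho_{\kappa\delta}u$, we get
$$
|u(x)-u(x')|\leq C\,\Omega(\sqrt\delta)+C\,d(x,x')/\delta .
$$
For nearby points we choose $\delta=d(x,x')^{1/2}$ and obtain
$|u(x)-u(x')|\leq C\,\Omega\big(d(x,x')^{1/4}\big)$. For other pairs the bound
$|u|\leq M$ suffices. This completes the proof of Theorem A and of the estimate in
Theorem C.
\end{proof}

\section{Examples}

In each example $\f$ has a well which becomes narrower while it is being filled.
We use a single construction.

Choose a coordinate ball $\{|z|<1\}$ in $X$, and a smooth function
$0\leq\chi\leq1$ supported in $\{|z|<1/2\}$ and equal to $1$ on $\{|z|\leq1/4\}$.
Write $\tau=1-t$. Given a smooth function $\ell(t)\geq3$, defined for
$0<\tau\leq\tau_0$, we set on $\{|z|\leq1/2\}$
$$
y=-\log\big(|z|^2+e^{-\ell}\big)\in[1,\ell],\qquad w=e^{y-\ell}\in\,]0,1].
$$
Let $u=F(t,y)$, where $F$ is decreasing and convex in $y$. Primes denote
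derivatives in $y$. The complex Hessian of $u$ has the eigenvalues
\begin{equation}\label{eig}
-F'e^y\quad(n-1\text{ times}),\qquad\big(-F'w+F''(1-w)\big)e^y ,
\end{equation}
so $u$ is psh. Moreover
\begin{equation}\label{dot}
\dot u=\partial_tF+F'\,\dot\ell\,w .
\end{equation}
Let $0\leq\zeta(t)\leq1$ be smooth, with $\zeta=0$ for $\tau\geq\tau_0$ and
$\zeta=1$ for $\tau\leq\tau_0/2$. Define
$$
\f=\zeta\chi u,\qquad f=e^{-\dot\f}\,\om_\f^n/\om^n .
$$
In the examples, $u$ will be small in $C^1$ on the shell $1/4\leq|z|\leq1/2$,
provided $\tau_0$ and a parameter $\e>0$ are small. Then $\om_\f\geq\om/2$, and
$\f$ is a smooth solution to $CMAF(f)$ on $[0,1[\,\times X$ with $\f_0=0$. We call
$\{\tau\leq\tau_0/2,\ |z|\leq1/4\}$ the core. There $\f=u$.

\begin{exa}[Proof of Theorem B]
Choose $1-1/p<a<b<1+1/s$ so that
$$
\beta_0:=\frac ab<\beta',\qquad\gamma_0:=\frac{\beta_0}{1-\beta_0}<\gamma' .
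$$
Put $k=\gamma_0+2$ and
$$
\ell=\tau^{\beta_0-1},\qquad F=-nb\,\tau y+\e y^{-k}.
$$
Then $\tau\ell=\tau^{\beta_0}=\ell^{-\gamma_0}$ and
$\dot\ell=(1-\beta_0)\ell/\tau=(1-\beta_0)\ell^{k}$.

The eigenvalues (\ref{eig}) lie between $\e y^{-k-2}e^y$ and $Ce^y$. So on the core
$$
C^{-1}y^{-n(k+2)}e^{ny}\leq\om_\f^n/\om^n\leq Ce^{ny}.
$$
From $w=e^{-(\ell-y)}$ and $\ell\leq y(1+\ell-y)$ we get $\ell w=yw+O(1)$ and
$\ell^kw\leq Cy^k$. Hence (\ref{dot}) reads
$$
\dot u=nb\,y-n(b-a)\,yw+O(1),
$$
and so $na\,y-C\leq\dot u\leq nb\,y+C$. On the core this gives
$$
f\leq Ce^{n(1-a)y},\qquad 1/f\leq Cy^{n(k+2)}e^{n(b-1)y}.
$$
Outside the core $\log f$ is bounded. Since $e^{ny}\leq|z|^{-2n}$, $1-a<1/p$ and
$b-1<1/s$, property (1) of Theorem B follows.

As $\tau\to0$ we have $\f(1-\tau,0)\sim-nb\,\tau^{\beta_0}$. Therefore
$$
\f(1-\tau/2,0)-\f(1-\tau,0)\sim nb\,(1-2^{-\beta_0})\,\tau^{\beta_0}.
$$
At a point with $|z|=e^{-\ell/4}$ we have $y=\ell/2+o(1)$, so that
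$$
\f(t,z)-\f(t,0)\sim\frac{nb}2\,\ell^{-\gamma_0}
=\frac{nb}2\,\big(4\big|\log|z|\big|\big)^{-\gamma_0}.
$$
This proves (2). Finally $\f_t$ converges uniformly as $t\to1$. Near $0$ the limit
is $\f_1=\e(-\log|z|^2)^{-k}$, which proves (3).
\end{exa}

\begin{exa}[End of the proof of Theorem C]
For $A\geq2$ let $b=1-1/A$ and
$$
\ell=A\log(1/\tau),\qquad F=-nb\,\tau y+\e e^{-y/A}.
$$
Here $\tau_0$, $\e$ and all constants can be taken independent of $A$. Since
$\tau=e^{-\ell/A}\leq e^{-y/A}$, the eigenvalues (\ref{eig}) lie between
$\e A^{-2}e^{by}$ and $(n+1)e^{by}$. So $\log(\om_\f^n/\om^n)=nb\,y+O(A)$ on the
core. By (\ref{dot}),
$$
\dot u=nb\,y-nbA\,w-\e w^{b}=nb\,y+O(A).
$$
Thus $|\log f|\leq CA$ on the core. Elsewhere on the support of $\f$ we have
$y\leq CA$, so $\dot\f$ and $\log(\om_\f^n/\om^n)$ are both $O(A)$. Hence
$|\log f|\leq C_2A$ everywhere, with $C_2=C_2(X,\om)$.

Near $0$ the functions $\f_t$ converge to $\e|z|^{2/A}$ as $t\to1$. They are
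therefore not uniformly H\"older continuous of any order larger than $2/A$. Taking
$A=\Lambda/C_2$ proves the last assertion of Theorem C, with $C'=3C_2$.
\end{exa}

\begin{exa}[No control on $1/f$]
Take $\ell=\tau^{-1/2}$, $J=1+2n\sqrt\tau$ and $F=-Jy/\ell$. Then
$\dot J=-n\ell$, and (\ref{dot}) gives
$$
\dot u=ny+\frac{J\dot\ell}{\ell}\Big(\frac y\ell-e^{y-\ell}\Big)\geq ny,
$$
because $ye^{-y}$ decreases for $y\geq1$. By (\ref{eig}),
$\om_\f^n\leq Ce^{ny}\om^n$ on the support of $\f$. So $f$ is bounded on the core.
For $\tau\leq\tau_0/2$ it is also bounded on the shell, where $y$ is bounded and
$\dot\f\geq0$. Hence $f\in L^\infty$. As $t\to1$, however, $\f(t,0)\to-1$, while
$\f(t,x)\to0$ at every other point $x$. The family $(\f_t)$ is not equicontinuous.
\end{exa}

\end{document}
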